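# Special representations in characteristic at least five, and Kostant's criterion for tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer determined when V⊗W satisfies Kostant's criterion, assuming that W is the natural module of a full ε-orthogonal algebra. His answer involves *special* representations, which he did not classify. We remove the assumption on W, and we classify special representations over algebraically closed fields of characteristic not 2 or 3. In particular, we classify the simple orthogonal triple systems in characteristic p ≥ 5. The list of special representations agrees with the one in characteristic 0, apart from exactly one extra representation, of dimension (8|14), in characteristic 5.

## 1. Introduction

Throughout, k is a field of characteristic p ≠ 2, 3 (p = 0 is allowed), and all spaces are finite-dimensional.

### 1.1 Setting

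Let V be an ε-orthogonal representation of an ε-quadratic colour Lie algebra (𝔤, B), as in [M1]. The main case is that of Lie superalgebras. There V = V₀ ⊕ V₁ is the orthogonal sum of a nondegenerate orthogonal space V₀ and a symplectic space V₁. General formulas are written for even vectors and extended by the sign rule. The words "symmetric" and "alternating" follow the same rule.

The moment map μ and the curvature R_V are defined by

$$B(z,\mu(u,v))=(zu,v),\qquad R_V(u,v,w,w')=(\mu(u,v)w,w')=B(\mu(u,v),\mu(w,w')).$$

The representation is of *ℤ₂-Lie type* if the bracket [u,v] = μ(u,v) makes 𝔤 ⊕ V a colour Lie algebra. Meyer [M1, Theorem 1 and §4], extending Kostant [K1, K2] and Chen–Kang [CK], showed that this holds exactly when the cyclic sum of R_V over its first three arguments vanishes.

Put

$$C_{u,v}w=(v,w)u-(u,w)v,\qquad R^0(u,v,w,w')=(C_{u,v}w,w').$$

For c ∈ k, call V *c-special* if Q_V = R_V − cR⁰ is alternating. Replacing B by sB replaces c by c/s. Meyer's special representations are those with c = −1. We use the equivalent normalisation c = 1.

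A *plane* is a two-dimensional space whose homogeneous vectors satisfy ε(v,v) = −1. The plane of dimension (0|2) is denoted by P.

### 1.2 Previous results

Theorem 2 of [M1] treats the representation V⊗W of 𝔤 ⊕ 𝔰𝔬_ε(W), with V faithful. For suitably normalised forms, it is of ℤ₂-Lie type in exactly three cases:

- 𝔤 = 𝔰𝔬_ε(V);
- dim W = 1 and V is of ℤ₂-Lie type;
- W is a plane and V is special.

The following was known about special representations over algebraically closed fields.

- **Purely odd V.** These are the simple symplectic triple systems. They were classified for p ≠ 2, 3 by Meyberg [Mb], Faulkner–Ferrar [FF] and Elduque [E1, Theorem 2.21].
- **Purely even V.** In dimension at least 2, these are the simple orthogonal triple systems. They were classified for p = 0 by Elduque–Kamiya–Okubo [EKO, Theorem 4.3]; see also [E1, Theorem 4.7]. The introduction of [E1] records that no classification is known in prime characteristic. Examples appear in [E1, M1, M2].
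- **General V.** For p = 0 the answer is the list of minimal gradings of Kac–Roan–Wakimoto [KRW].

The last two results rest on Kac's classification of simple Lie superalgebras, which is not available in positive characteristic.

### 1.3 New results

**Theorem A.** *Let V and W be ε-orthogonal representations, of dimension at least 2, of arbitrary ε-quadratic colour Lie algebras 𝔤 and 𝔥. The representation V⊗W of 𝔤 ⊕ 𝔥 is of ℤ₂-Lie type if and only if there is c ∈ k such that:*

1. *V and W are both c-special;*
2. *Q_V = 0 unless W is a plane, and Q_W = 0 unless V is a plane.*

To make this explicit we classify the special representations. A *special system* is a nonzero superspace V with a nondegenerate even symmetric form and an even alternating 4-form Q, subject to the following condition. Define T and D by

$$(T(u,v,w),w')=Q(u,v,w,w'),\qquad D_{u,v}w=C_{u,v}w+T(u,v,w).$$

Then every D_{u,v} must annihilate Q.

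Let Der V be the algebra of skew operators annihilating Q. For z ∈ Der V we have

$$[z,D_{u,v}]=D_{zu,v}+D_{u,zv}.\tag{1}$$

The D_{u,v} therefore span an ideal 𝔤(V) of Der V. Since (D_{u,v}w,w′) = (D_{w,w′}u,v), the formula B(z,D_{u,v}) = (zu,v) defines a nondegenerate invariant form on 𝔤(V). Conversely, the moment map of a faithful representation spans the algebra. So special systems are the same thing as faithful 1-special representations.

By Theorem A, each special system gives a quadratic Lie superalgebra

$$L(V)=\mathfrak g(V)\oplus\mathfrak{sl}(P)\oplus (V\otimes P).$$

There are three classical families. In each, J₁,…,J_m are even, skew, anticommuting operators with J_i² = 1, and

$$T(u,v,w)=-\sum_{i=1}^m\big((J_iu,v)J_iw+(J_iv,w)J_iu+(J_iw,u)J_iv\big).\tag{2}$$

| Family | Data | L(V) |
|---|---|---|
| I | m = 0 | 𝔬𝔰𝔭(V ⊕ P) |
| II | m = 1, V = M ⊕ M\*, J₁ = J = (1,−1) | 𝔭𝔰𝔩(M ⊕ P) |
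| III | m = 3, V = U⊗P, the J_i a basis of 𝔰𝔩(P) | 𝔬𝔰𝔭(U ⊕ (P⊗P)) |

Here U is any nonzero superspace with a nondegenerate even symmetric form, and 𝔭𝔰𝔩 means 𝔰𝔩 modulo its centre.

**Theorem B.** *Let k be algebraically closed. Up to isomorphism, the special systems are:*

- *the members of families I, II and III;*
- *the systems S_a (a ∈ k) of dimension (4|0), with Q = a·vol;*
- *the following exceptional systems, one for each listed dimension.*

| dim V | 𝔤(V)₀ | V₀ | V₁ | L(V) |
|---|---|---|---|---|
| (0∣n), n = 4, 14, 20, 32, 56 | 𝔰𝔩₂, 𝔰𝔭₆, 𝔰𝔩₆, 𝔰𝔬₁₂, E₇ | 0 | n | G₂, F₄, E₆, E₇, E₈ |
| (7∣0) | G₂ | 7 | 0 | G(3) |
| (8∣0) | 𝔰𝔬₇ | 8 | 0 | F(4) |
| (4∣4) | 𝔰𝔩₂ ⊕ 𝔰𝔩₂ | (2,2) | (4,1) | G(3) |
| (4∣6) | 𝔰𝔩₂ ⊕ 𝔰𝔩₂ ⊕ 𝔰𝔩₂ | (2,2,1) | (3,1,2) | F(4) |
| (8∣14), **only for p = 5** | 𝔰𝔬₇ ⊕ 𝔰𝔩₂ | (8,1) | (7,2) | 𝔢𝔩(5;5) |

Irreducible modules are indicated by their dimensions. The superalgebra L(S_a) is of type D(2,1;α) for a ≠ ±1, and is 𝔭𝔰𝔩(2|2) for a = ±1. The superalgebra 𝔢𝔩(5;5) is Elduque's [E2]. The families overlap in a few small dimensions.

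**Corollary C.** *Let k be algebraically closed, and let V, W be faithful orthosymplectic representations of nonzero quadratic Lie superalgebras 𝔤, 𝔥. Then V⊗W is of ℤ₂-Lie type if and only if one of the following holds, up to exchanging the factors and rescaling the forms of 𝔤 and 𝔥 by a common scalar.*

1. *V and W are both in family I.*
2. *W is the plane in family I, and V is any system of Theorem B.*
3. *V and W are planes, and either both are in family II, or each of 𝔤, 𝔥 is spanned by one nilpotent operator.*

**Corollary D.** *Let k be algebraically closed, and let L be a simple Lie superalgebra with a proper even subalgebra 𝔰 ≅ 𝔰𝔩₂. Suppose that the 𝔰-module L is the direct sum of 𝔰, trivial modules and two-dimensional natural modules. Then (L, 𝔰) ≅ (L(V), 𝔰𝔩(P)) for a system V of Theorem B.*

The Lie superalgebras in these lists are all known. What is new, to my knowledge, is Theorem A for arbitrary 𝔥, and the completeness of the list in Theorem B for p ≥ 5 and V₀ ≠ 0. The only classification theorem we use is that of symplectic triple systems.

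### 1.4 Reduction from colour to super

We use Scheunert's twist [Sc]. We may assume that the grading group is finitely generated. Let γ_i be the generators of a cyclic decomposition, and let ε₀ be the super sign for the parity γ ↦ ε(γ,γ).

Define a bicharacter by σ(γ_i,γ_j) = (ε₀/ε)(γ_i,γ_j) for i < j, and σ(γ_i,γ_j) = 1 otherwise. Then ε(γ,δ)σ(γ,δ)/σ(δ,γ) = ε₀(γ,δ). Twisting by σ is an equivalence of symmetric tensor categories, so it preserves all the notions of §1.1.

It therefore suffices to prove Theorem A for superalgebras. Likewise, every faithful special ε-orthogonal representation over any k becomes a system of Theorem B after twisting, rescaling and extending scalars. We do not enumerate the gradings or the k-forms of these systems.

## 2. Tensor products

### Proof of Theorem A

For a 4-linear form F, let F₁, F₂, F₃ be the forms

$$F(v_1,v_2,v_3,v_4),\qquad F(v_2,v_3,v_1,v_4),\qquad F(v_3,v_1,v_2,v_4).$$

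Indices are read modulo 3. Let g = (v₁,v₂)(v₃,v₄) on V, and let h be the same form on W. Then R⁰_i = g_{i+1} − g_{i+2} on V, and similarly on W.

The moment map of a tensor product [M1, §2] gives R_{V⊗W} = R_V⊗h + g⊗R_W. So the criterion reads

$$\sum_i \big((R_V)_i\otimes h_i+g_i\otimes (R_W)_i\big)=0.\tag{3}$$

Suppose W is not a plane. Then it is an orthogonal sum of two nonzero graded subspaces. Evaluating on two vectors from each shows that h₁, h₂, h₃ are linearly independent. If W is a plane, their only linear relation is H := h₁ + h₂ + h₃ = 0. The same statements hold for V, with G := g₁ + g₂ + g₃.

In either case there is a linear functional φ with φ(h₁) = 2 and φ(h₂) = φ(h₃) = −1. Assume (3) and apply 1⊗φ. We find that R_V − Q_V lies in the span of the g_i, where Q_V = ⅓Σ(R_V)_i is alternating [M1, §4].

The form R_V − Q_V is skew in its first two arguments. Exchanging those arguments fixes g₁ and swaps g₂ with g₃. Hence R_V = cR⁰ + Q_V for some c. Likewise R_W = c′R⁰ + Q_W.

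For curvatures of this shape, the left side of (3) equals

$$Q_V\otimes H+G\otimes Q_W+(c-c')\sum_iR^0_i\otimes h_i.\tag{4}$$

Suppose (4) vanishes. Alternating the four V-arguments gives Q_V⊗H = 0. Symmetrising them gives G⊗Q_W = 0. Applying 1⊗φ to the remaining term gives 3(c − c′)R⁰ = 0, so c = c′. These are the stated conditions. Conversely, they make (4) vanish. ∎

The next correspondence is known; see [E1, Theorems 2.9 and 4.5] and [E3, §4]. We include its short proof.

**Lemma 1.** *Each L(V) is simple. Conversely, every pair (L, 𝔰) satisfying the hypotheses of Corollary D is (L(V), 𝔰𝔩(P)) for some special system V.*

*Proof.* The bracket on V⊗P is

$$[u\otimes\xi,v\otimes\eta]=(\xi,\eta)D_{u,v}+(u,v)C_{\xi,\eta}.\tag{5}$$

An ideal of L(V) is the sum of its 𝔰𝔩(P)-isotypic parts. If it is nonzero, it meets V⊗P by faithfulness. By (5) it then contains 𝔰𝔩(P), so it is all of L(V).

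Conversely, write L = 𝔤 ⊕ 𝔰 ⊕ (V⊗P), where 𝔤 is the centraliser of 𝔰. Invariance under 𝔰 forces (5), for a symmetric form on V and a skew map D: V×V → 𝔤. Both are 𝔤-equivariant.

Put T(u,v,w) = D_{u,v}w − C_{u,v}w. Pairing the Jacobi identity on V⊗P with a fourth vector of P gives ΣT_i⊗h_i = 0, where the T_i are the cyclic permutations of T. So T is cyclically invariant, hence alternating.

Let N be the radical of the form on V. For n ∈ N we have D_{n,v}w = C_{n,v}w + T(v,w,n) ∈ N. Thus D_{N,V} ⊕ (N⊗P) is a proper ideal, and N = 0. The kernel of 𝔤 on V is also an ideal, and so is D_{V,V} ⊕ 𝔰 ⊕ (V⊗P). Hence V is a special system and 𝔤 = 𝔤(V). ∎

From now on k is algebraically closed.

## 3. Existence, and a quadratic identity

**The classical families.** For (2) one computes

$$D_{u,v}=\Big(C_{u,v}+\sum_iJ_iC_{u,v}J_i^{-1}\Big)-\sum_i(J_iu,v)J_i.\tag{6}$$

The term in parentheses commutes with every J_i. Each ad J_i acts skewly on the span of J₁,…,J_m, when these are declared orthonormal. So D_{u,v} annihilates Q.

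The algebra 𝔤(V) is 𝔬𝔰𝔭(V) in family I and 𝔬𝔰𝔭(U) ⊕ 𝔰𝔩(P) in family III. In family II it lies between 𝔰𝔩(M) and 𝔤𝔩(M). The names of the L(V) come from the usual block-matrix decompositions; compare [E1, §2] and [M1, Appendix].

**The other pure systems.** Each S_a is special because 𝔰𝔬₄ preserves the volume form. The systems (7|0) and (8|0) are constructed for p ≠ 2, 3 in [M2, §§4–5]. The five odd exceptional systems are in [E1, §2].

**The mixed exceptional systems.** For p = 5, Elduque [E2, §3] constructed the simple superalgebra 𝔢𝔩(5;5), with even part 𝔰𝔬₁₁ and odd part the spin module.

Take a long root 𝔰𝔩₂ in G₂ ⊂ G(3), in 𝔰𝔬₇ ⊂ F(4), or in 𝔰𝔬₁₁ ⊂ 𝔢𝔩(5;5). It acts on the 7-dimensional module, or on the spin module, as a sum of trivial and natural modules. So Lemma 1 applies.

It gives systems of dimensions (4|4), (4|6) and (8|14), as in the table. Their algebras 𝔤(V) have dimensions (6|6), (9|8) and (24|16). No member of families I–III has these pairs of dimensions.

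It remains to prove that the list is complete. The main tool is the following identity, in which {A,A′} = AA′ + A′A.

**Lemma 2.** *In a special system, let z and z′ be orthogonal to u₁,…,u₄, and write D_{ij} = D_{u_i,u_j}. Then*

$$\big((\{D_{12},D_{34}\}-\{D_{13},D_{24}\}+\{D_{14},D_{23}\})z,z'\big)=-2Q(u_1,u_2,u_3,u_4)\,(z,z').\tag{7}$$

*Proof.* Write T_{ij} = T(u_i,u_j,·). We have

$$y_j:=D_{z,u_1}u_j=(u_1,u_j)z+T_{1j}z,\qquad D_{z,u_1}z'=-(z,z')u_1+T(z,u_1,z').$$

Invariance of Q under D_{z,u₁}, evaluated at (u₂,u₃,u₄,z′), gives

$$(T_{34}y_2-T_{24}y_3+T_{23}y_4,\,z')+(z,z')Q(u_1,u_2,u_3,u_4)+Q(u_2,u_3,u_4,T(z,u_1,z'))=0.$$

Add the same equation with z and z′ exchanged. The last term cancels, and so do the terms containing (u₁,u_j). What remains is (7) with T_{ij} in place of D_{ij}. Finally, T_{ij} and D_{ij} are skew and agree on z and z′, so (7) follows. ∎

## 4. Purely even systems

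Let X be a purely even special system. If dim X ≤ 3 then Q = 0. If dim X = 4 then X = S_a for some a. **In this section we assume dim X ≥ 5.**

Let 𝔱 be maximal among the commutative subalgebras of Der X consisting of semisimple operators. Let 𝔠 be its centraliser in Der X. Write X = ⊕X_λ for the weight decomposition, d_λ = dim X_λ, and Ω for the set of nonzero weights. The form pairs X_λ with X_{−λ}.

As an annihilator of tensors, Der X is closed under Jordan decomposition. By maximality, the semisimple part z_s of any z ∈ 𝔠 lies in 𝔱. Thus z has the single eigenvalue λ(z) := λ(z_s) on X_λ, and 𝔠 is nilpotent by Engel's theorem. In characteristic p we cannot yet assume that λ is linear on 𝔠.

If x is isotropic then

$$D_{x,f}x=(x,f)x.\tag{8}$$

Hence λ(D_{x,f}) = (x,f) for λ ∈ Ω, x ∈ X_λ and f ∈ X_{−λ}. Also the zero weight space contains no hyperbolic pair, so d₀ ≤ 1.

### 4.1 Multiplicity one

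**Proposition 3.** *We have d_λ = 1 for all λ ∈ Ω. Choose e_λ ∈ X_λ with (e_λ,e_{−λ}) = 1, and put t_λ = D_{e_λ,e_{−λ}}. Then ⟨λ,μ⟩ = μ(t_λ) extends to a symmetric bilinear form on the span of Ω, and ⟨λ,λ⟩ = 1 for all λ ∈ Ω.*

*Proof.* Fix λ ∈ Ω. Let 𝔫 be the ideal of 𝔠 spanned by the D_{x,f} with x ∈ X_λ and f ∈ X_{−λ}.

**Step 1: 𝔫 is triangularisable on every X_{iλ}, i ∈ ℤ.**

On X_λ put N_f(x) = D_{x,f} − (x,f)·1. Polarising (8) gives

$$N_f(x)y=-N_f(y)x.\tag{9}$$

Let K be an irreducible quotient of the 𝔫-module X_λ. By (9), the operator induced by N_f(x) on K depends only on the class of x in K. These operators and the identity span a nilpotent Lie algebra, whose centre consists of the scalars.

Suppose this algebra is not abelian. Choose a noncentral element A of its second centre. Then [A,N_f(x)] = θ_f(x)·1 for linear forms θ_f on K, and θ_f(x) = 1 for some f and x. By (9),

$$N_f(Ax)y=-N_f(y)Ax=AN_f(x)y+\theta_f(y)x.$$

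Taking the commutator with A gives

$$\theta_f(Ax)\cdot1=A+[A,\,x\otimes\theta_f].$$

So A′ = A − θ_f(Ax)·1 has rank at most 2. The identity of K equals [A′,N_f(x)], so it has rank at most 4 and trace 0. This is impossible for p ≠ 2, 3.

Hence dim K = 1, and λ is a character of 𝔫. Engel's theorem, applied to the representation z ↦ z − iλ(z) on X_{iλ}, proves the claim.

**Step 2: d_λ ≤ 3.**

Suppose d_λ ≥ 2. Let x ∈ X_λ be a common eigenvector of 𝔫, and let y ∈ X_λ be independent of x. For every f ∈ X_{−λ} we have N_f(x)y = −N_f(y)x = 0. Equivalently,

$$T(x,y,f)=(y,f)x-(x,f)y,\qquad\text{so}\qquad D_{x,y}f=2(y,f)x-2(x,f)y.\tag{10}$$

Choose f, g ∈ X_{−λ} dual to x, y. Put

$$E=D_{x,y},\qquad F=D_{f,g},\qquad h_1=D_{x,f},\qquad h_2=D_{y,g}.$$

By (1) and (10), [E,F] = −2(h₁ + h₂) and Q(x,y,f,g) = −1. Lemma 2 for (x,y,f,g) now gives

$$2FE=2+2(h_1+h_2)+\{h_1,h_2\}-\{D_{x,g},D_{y,f}\}\quad\text{on }X_\mu,\ \mu\ne\pm\lambda.\tag{11}$$

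If i ≠ ±1 in k, Step 1 shows that FE has the single eigenvalue (1+i)² on X_{iλ}. So E: X_{iλ} → X_{(i+2)λ} is injective.

On X_λ we have FE = EF + 2(h₁ + h₂). Here EF has rank at most 2 by (10), and 2(h₁ + h₂) has the single eigenvalue 4. Therefore

$$d_\lambda-2\le d_{3\lambda}\le d_{5\lambda}\le\cdots.\tag{12}$$

If p = 0, this chain reaches 0. If p ≥ 5, it is valid as far as d_{pλ} = d₀ ≤ 1, because none of 3, 5, …, p−2 is ±1 modulo p. Thus d_λ ≤ 3.

**Step 3: the bilinear form.**

For λ ∈ Ω, the number d_λ is now invertible in k. So λ(z) = tr(z|X_λ)/d_λ is a character of 𝔠, and 𝔠 is triangularisable on every weight space.

For dual bases x_i of X_λ and f_i of X_{−λ}, put t_λ = d_λ⁻¹ΣD_{x_i,f_i}. Put also t₀ = 0. Pair symmetry of the curvature gives

$$(t_\lambda u,w)=\lambda(D_{u,w})\qquad(u\in X_\mu,\ w\in X_{-\mu}).\tag{13}$$

Taking traces gives μ(t_λ) = λ(t_μ). This expression is linear in μ, so it extends to a symmetric bilinear form ⟨ , ⟩. We have ⟨λ,λ⟩ = 1 on Ω. In particular, 2λ and 3λ are not weights, and (12) gives d_λ ≤ 2.

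**Step 4: d_λ ≠ 2.**

Suppose d_λ = 2. Since dim X ≥ 5, there is a weight μ ≠ ±λ, possibly zero. Put b = ⟨λ,μ⟩. Replacing μ by −μ if necessary, assume b ≠ −1.

By (13), the matrix

$$\begin{pmatrix}\mu(h_1)&\mu(D_{y,f})\\ \mu(D_{x,g})&\mu(h_2)\end{pmatrix}$$

represents t_μ on X_λ. So it has trace 2b and determinant b². By (11), FE has the eigenvalue (1+b)² ≠ 0 on X_μ. Hence μ + 2λ is a weight.

Since ±2λ are not weights, both μ and μ + 2λ lie in Ω. Then 1 = ⟨μ+2λ, μ+2λ⟩ = 5 + 4b. This gives b = −1, a contradiction. ∎

### 4.2 Triples of weights

We abbreviate e_λ to λ inside D, T and Q. If d₀ = 1, let e₀ be a unit vector of weight 0.

Let λ ≠ ±μ lie in Ω, and put a = ⟨λ,μ⟩. The definitions and (1) give

$$Q(\lambda,-\lambda,\mu,-\mu)=a,\qquad D_{\lambda,\mu}e_{-\lambda}=-(1+a)e_\mu,\qquad [D_{\lambda,\mu},D_{-\lambda,-\mu}]=-(1+a)(t_\lambda+t_\mu).\tag{14}$$

A coefficient of Q vanishes unless its four weights are distinct and sum to zero. So Q is determined by the products ⟨λ,μ⟩ and by its *extra coefficients*. These are the coefficients whose weights sum to zero with no two equal or opposite.

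A *triple* consists of λ, μ, ν ∈ Ω, no two equal or opposite. Its *type* is (a,b,c) = (⟨λ,μ⟩, ⟨λ,ν⟩, ⟨μ,ν⟩). Put

$$\tau(\lambda,\mu,\nu)=1+a+b+c,\qquad\text{so that}\qquad\langle\lambda+\mu+\nu,\lambda+\mu+\nu\rangle=1+2\tau.$$

Call the triple *ordinary* if d₀ = 0, or if no sum ±λ±μ±ν is zero.

**Lemma 4.** *For an ordinary triple, T(λ,μ,ν) ≠ 0 if and only if τ(λ,μ,ν) = 0. After permuting the weights and changing their signs, the type is one of*

$$\mathrm O=(0,0,0),\quad \mathrm A=(-1,-1,-1),\quad \mathrm S=(-\tfrac13,-\tfrac13,-\tfrac13),\quad \mathrm H=(-3,1,1).$$

*Proof.* Put π(λ,μ,ν) = (T(λ,μ,ν), T(−λ,−μ,−ν)). This is symmetric in the three weights. Apply the last identity of (14) to e_ν and pair with e_{−ν}. The result is

$$\pi(\lambda,\mu,\nu)-\pi(\lambda,\mu,-\nu)=-(1+a)(b+c).$$

On the other hand, τ(λ,μ,ν)² − τ(λ,μ,−ν)² = 4(1+a)(b+c). Hence the quantity

$$\rho^2:=4\pi+\tau^2\tag{15}$$

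is unchanged by all sign changes of the weights.

If T(λ,μ,ν) ≠ 0, then λ+μ+ν ∈ Ω, so τ = 0. If T(λ,μ,ν) = 0, then τ = ±ρ. Under sign changes τ takes the four values

$$1+a+b+c,\quad 1+a-b-c,\quad 1-a+b-c,\quad 1-a-b+c.$$

These lie in {0, ρ, −ρ} and sum to 4, so ρ ≠ 0. Thus τ = 0 forces π ≠ 0, which proves the first assertion.

Signed permutations of the weights induce all permutations of the four values. This leaves six possibilities.

| Values of τ | Type |
|---|---|
| 1, 1, 1, 1 | O |
| −2, 2, 2, 2 | A |
| 0, 4/3, 4/3, 4/3 | S |
| 0, −4, 4, 4 | H |
| 0, 0, 2, 2 | (−1,0,0) |
| 4, 0, 0, 0 | (1,1,1) |

In the fifth case put ξ = ν and δ = λ+μ. In the sixth put ξ = λ and δ = μ−ν. By the first assertion, ξ and ξ±δ are three distinct elements of Ω. All their products equal 1.

The triple (ξ+δ, ξ−δ, −ξ) is ordinary, since its signed sums have norm 1 or 9. It has τ = 0. So T(ξ+δ, ξ−δ, −ξ) is a nonzero multiple of e_ξ. But it is orthogonal to e_{−ξ}, because Q is alternating. This contradiction excludes the last two cases. ∎

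Below we use that the squares a², b², c² and the product abc are unchanged by sign changes of the weights.

### 4.3 The classification

We distinguish five cases. In each we show that X is determined by its dimension.

**Case 1: ⟨λ,μ⟩ = 0 for all λ ≠ ±μ in Ω.** Representatives of the pairs ±λ are orthonormal, hence linearly independent. There are no extra coefficients, so Q = 0.

Assume from now on that we are not in Case 1.

**Case 2: d₀ = 1.** For λ ≠ ±μ in Ω, apply (7) to (e_λ, e_{−λ}, e_μ, e_{−μ}) with z = z′ = e₀. This gives

$$(D_{\lambda,\mu}e_0,D_{-\lambda,-\mu}e_0)-(D_{\lambda,-\mu}e_0,D_{-\lambda,\mu}e_0)=-\langle\lambda,\mu\rangle.\tag{16}$$

If ⟨λ,μ⟩ ≠ 0, then λ+μ or λ−μ lies in Ω, and so ⟨λ,μ⟩ = −½ or ½ respectively. In particular, there is a triple with λ+μ+ν = 0, and its three products are −½. The difference of any two of these weights has norm 3, so it is not a weight.

Suppose ξ ∈ Ω is different from ±λ, ±μ, ±ν. It forms an ordinary triple with any two of λ, μ, ν. By Lemma 4, its products with λ, μ, ν are nonzero. So each is ±½, and they cannot sum to zero. This contradicts λ+μ+ν = 0.

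Hence dim X = 7. The only extra coefficients are Q(λ,μ,0,ν) and Q(−λ,−μ,0,−ν). Their product is ½ by (16). Rescaling e_λ and e_{−λ} inversely makes the first equal to 1. So X is unique.

Now let d₀ = 0. If ⟨λ,μ⟩ = 0 for one pair, Lemma 4 makes λ orthogonal to every weight other than ±λ. Applying it again puts us in Case 1. So no triple has type O.

**Case 3: d₀ = 0 and some triple has type S.** Lemma 4 gives weights with λ₁+λ₂+λ₃+λ₄ = 0 and ⟨λ_i,λ_j⟩ = −⅓ for i ≠ j.

Suppose ξ ∈ Ω is different from all ±λ_i, and put b_i = ⟨ξ,λ_i⟩. Since 1/9 ≠ 1, each triple (λ_i,λ_j,ξ) has type S or H.

- Type S gives b_i = b_j = ±⅓.
- Type H gives b_i² = b_j² = 1 and b_ib_j = 9 ≠ 1. So b_i = −b_j = ±1.

The value of b_i² distinguishes the two alternatives, so the same one holds for all pairs i, j. The first contradicts Σb_i = 0. The second is impossible for three indices.

Hence dim X = 8. There are two extra coefficients, belonging to ±(λ₁,…,λ₄). Their product is 4/9 by (15). As in Case 2, X is unique.

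**Case 4: d₀ = 0, some triple has type H, and none has type S.** Choose λ, μ with ⟨λ,μ⟩ = −3, and put α = λ+μ. Every triple (λ,μ,ξ) has type H, so ⟨λ,ξ⟩ = ⟨μ,ξ⟩ = ±1. Thus Ω is the disjoint union of Ω⁺ and −Ω⁺, where

$$\Omega^+=\{\omega\in\Omega:\langle\omega,\alpha\rangle=-2\}.$$

Write X = X⁺ ⊕ X⁻ accordingly.

For ω ∈ Ω⁺ we have D_{λ,μ}e_{−ω} ≠ 0. This follows from (14) if ω ∈ {λ,μ}, and from Lemma 4 otherwise. So ω′ = α − ω lies in Ω⁺, and ⟨ω,ω′⟩ = −3. Hence Ω⁺ = {ω₁,ω₁′,…,ω_n,ω_n′} and dim X = 4n.

The same argument applies to each pair (ω_i,ω_i′). It shows that weights of Ω⁺ from different pairs have product −1. It also shows that E_i = D_{ω_i,ω_i′} maps X⁻ onto X⁺. Each E_i kills X⁺, because ⟨ω+α,α⟩ = −6 ≠ ±2. Similarly, F₁ = D_{−ω₁,−ω₁′} maps X⁺ onto X⁻.

Choose s such that Z = E_i − sE₁ kills e_{−ω₁}. By skewness Z also kills e_{−ω₁′}. So [Z,F₁] = 0 by (1), and

$$ZX^-=ZF_1X^+=F_1ZX^+=0.$$

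Thus E_i = sE₁. After rescaling e_{ω_i} and e_{−ω_i} inversely, all the E_i are equal.

By Lemma 4, the only extra coefficients are, for i ≠ j,

$$Q(\omega_i,\omega_i',-\omega_j,-\omega_j')=(E_ie_{-\omega_j},e_{-\omega_j'})=(E_je_{-\omega_j},e_{-\omega_j'})=2.$$

So X is determined by n.

**Case 5: d₀ = 0 and all triples have type A.** Choose representatives λ_i of the pairs ±λ with ⟨λ₁,λ_i⟩ = −1 for i > 1. Then ⟨λ_i,λ_j⟩ = −1 for all i ≠ j. No triple has τ = 0, so there are no extra coefficients. Thus X is determined by its dimension, which is even.

**Conclusion.** Cases 1 to 5 allow at most one system each. They require, respectively, any dimension, dimension 7, dimension 8, dimension divisible by 4, and even dimension.

The systems I, (7|0), (8|0), III and II exist in exactly these dimensions. In each dimension ≥ 5 they are pairwise non-isomorphic, since their algebras 𝔤(X) have different dimensions. They therefore exhaust the possibilities. This proves Theorem B for purely even systems. ∎

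## 5. General systems

### 5.1 Data on pure systems

A purely odd special system is a symplectic triple system with nondegenerate form and product D_{x,y}z. We use the following form of their classification ([E1, Theorem 2.21 and the identifications following it], based on [Mb, FF]).

> A purely odd special system belongs to family I, to family II, or to family III with dim U ≥ 3, or it is one of the five systems attached to a long root 𝔰𝔩₂ in G₂, F₄, E₆, E₇, E₈.

We also use standard facts about classical simple Lie algebras for p ≠ 2, 3 [Se, Chapters II, III, V]. Such an algebra determines its Dynkin type. Its automorphisms are products of inner and diagram automorphisms. Its derivations are inner, except in type A_{n−1} with p dividing n.

Let Z be a purely even or purely odd system. We regard even systems of dimension ≤ 3 as members of family I only, and those of dimension 4 as the S_a only.

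The derived algebra of 𝔤(Z) is a direct sum of ideals, each simple or equal to 𝔰𝔩(M). Call these ideals the *components* of Z. The *level* of a component is 4/B(h,h), where h is the coroot of a long root. It is the squared length of that root. An isometric isomorphism between components modulo their centres preserves type and level.

| Z | Components and levels |
|---|---|
| even I, dimension n ≥ 5 | 𝔰𝔬_n: 2 |
| even I, dimension 3 | 𝔰𝔬₃: 1 |
| S_a | two copies of 𝔰𝔩₂: 2(1+a) and 2(1−a); a copy with value 0 is absent |
| even II, dim M ≥ 3 | 𝔰𝔩(M): 4 |
| even III, dim U ≥ 4 | 𝔰𝔭(U): 8, and 𝔰𝔩(P): −4 |
| (7∣0) | G₂: 3 |
| (8∣0) | 𝔰𝔬₇: 8/3 |
| odd III, dim U = 3 | 𝔰𝔬₃: −2, and 𝔰𝔩(P): −4 |
| (0∣4), exceptional | 𝔰𝔩₂: −4/3 |
| every other odd system | all components: −4 |

These values are obtained as follows.

- For skew z we have str(zC_{u,v}) = 2(zu,v). By (6), B(z,z′) = str(zz′)/(2m+2) on components commuting with the J_i. Also B(J_i,J_j) = −δ_{ij} in family III.
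- In S_a, the projections of D_{u,v} to the two ideals of 𝔰𝔬₄ are 1±a times those of C_{u,v}.
- In (7|0) and (8|0), the nonzero weights have squared length 1 by (8).
- For the odd exceptional systems, the invariant form of L(Z) extends B and gives the long root subalgebra 𝔰𝔩(P) level −4. The long roots of 𝔤(Z) are long in L(Z), except in G₂, where they are short.

**Lemma 5.** *We have Der Z = 𝔤(Z), except that Der Z = 𝔤𝔩(M) in family II and Der S_{±1} = 𝔰𝔬₄. If a subspace 𝔨 ⊂ Der Z is stable under 𝔤(Z), then [𝔤(Z),𝔨] is a sum of components.*

*Proof.* The first claim is clear for family I and for S_a.

In family II, Q is a nonzero multiple of ω∧ω, where ω(u,v) = (Ju,v). Multiplication by ω is injective on 2-forms. In the odd case this is multiplication of polynomials. In the even case it is a direct check in dimension 6, and the general case follows by restricting to sums of three coordinate hyperbolic planes. So derivations preserve ω, and hence commute with J.

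In the remaining cases, 𝔤(Z) acts irreducibly and has only inner derivations. An element of Der Z then differs from an element of 𝔤(Z) by a skew scalar, which is zero.

The second claim is clear when 𝔤(Z) is a sum of simple algebras, or when Der Z is abelian. In family II with dim M ≥ 2, the space [𝔤(Z),𝔨] is an ideal of 𝔰𝔩(M). It is zero if 𝔨 ⊂ kJ. Otherwise it is noncentral, so it equals 𝔰𝔩(M). ∎

### 5.2 Gluing the even and odd parts

Let V be a special system with X = V₀ ≠ 0 and Y = V₁ ≠ 0. Both X and Y are special systems. The form Q is determined by its restrictions to X and Y and by the mixed part

$$\theta(u,v;x,y)=(D_{u,v}x,y)=(D_{x,y}u,v)\qquad(u,v\in X,\ x,y\in Y).$$

Let 𝔞 and 𝔟 be the ideals of 𝔤(V)₀ spanned by D_{X,X} and D_{Y,Y}. Put

$$\mathfrak k_X=\mathfrak b|_X\subset\operatorname{Der}X,\qquad \mathfrak k_Y=\mathfrak a|_Y\subset\operatorname{Der}Y.$$

These spaces have the same dimension, namely the rank of the bilinear form θ on Λ²X × S²Y.

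Lemma 2 gives two identities, the second by the sign rule:

$$\big(\{D_{12},D_{34}\}-\{D_{13},D_{24}\}+\{D_{14},D_{23}\}\big)\big|_Y=-2Q(u_1,u_2,u_3,u_4)\cdot1\qquad(u_i\in X),\tag{17}$$

$$3\,(D_{x,x}|_X)^2=-Q(x,x,x,x)\cdot1\qquad(x\in Y).\tag{18}$$

Let 𝔪 = [𝔞,𝔟] ⊂ 𝔞 ∩ 𝔟. Its restrictions are

$$\mathfrak m_X=[\mathfrak g(X),\mathfrak k_X]\subset\mathfrak k_X,\qquad \mathfrak m_Y=[\mathfrak g(Y),\mathfrak k_Y]\subset\mathfrak k_Y.$$

By Lemma 5, each is a sum of components.

**Lemma 6.** *The components of 𝔪_X and of 𝔪_Y correspond bijectively, with equal types and equal levels.*

*Proof.* By (1), an element vanishing on X commutes with 𝔞. So the kernel of 𝔪 → 𝔪_X is central, and likewise for Y. Thus 𝔪_X and 𝔪_Y, modulo their centres, are both isomorphic to 𝔪 modulo its solvable radical.

Let z, z′ ∈ 𝔪, and write z′ = ΣD_{u_i,v_i} with u_i, v_i ∈ X. Then

$$B(z,z')=\sum(zu_i,v_i)=B_X(z|_X,z'|_X).$$

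The same holds for Y. An invariant form on a perfect Lie algebra vanishes on its centre. So the isomorphism above is an isometry. ∎

We now go through the possibilities.

**(a) 𝔨_Y = 0.** Then θ = 0, and (17) and (18) give Q = 0. So V is in family I.

**(b) 𝔨_Y ≠ 0 and 𝔪_Y = 0.** Then 𝔨_Y centralises 𝔤(Y). By Lemma 5, Y is in family II and 𝔨_Y = kJ.

Write D_{u,v}|_Y = −(J′u,v)J with J′ ∈ 𝔰𝔬(X). Then D_{x,y}|_X = −(Jx,y)J′. Since Q(x,x,x,x) = −3(Jx,x)², identity (18) gives J′² = 1. Identity (17) then says that Q on X is given by (2) for J′. Hence V is in family II, with operator J′ ⊕ J.

**(c) 𝔪_Y has a component of rank at least 2.** Its level is −4, and its type is not G₂. The levels 2, 4, 8 differ from −4 by 6, 8, 12, which are nonzero in k. By Lemma 6, X is the exceptional system (8|0), and

$$8/3=-4,\qquad\text{that is,}\qquad p=5.$$

So 𝔨_X = 𝔪_X = 𝔰𝔬₇. The only odd system with a component of type B₃ is the member of family III with dim U = 7. So Y is that system.

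**(d) 𝔪_Y ≠ 0 and all its components have rank 1.** By Lemma 6, X has dimension 3, belongs to family III, or is some S_a. We claim that 𝔨_X = 𝔪_X ≅ 𝔰𝔩₂.

- Suppose dim X = 3. A skew operator on X with scalar square is singular, so its square is zero. Its image is then totally isotropic and of even dimension, hence zero. By (18), 𝔨_X = 0, a contradiction.
- If X is in family III, Lemma 5 gives 𝔨_X = 𝔪_X = 𝔰𝔩(P).
- If X = S_a = k²⊗k², write D_{x,x}|_X = A_x⊗1 + 1⊗A′_x with A_x, A′_x ∈ 𝔰𝔩₂. Its square is a scalar plus 2A_x⊗A′_x. By (18), A_x⊗A′_x = 0 for all x. So one of the polynomial maps A, A′ vanishes identically. Thus 𝔨_X lies in one ideal of 𝔰𝔬₄, and the claim follows.

**Uniqueness in cases (c) and (d).** In both cases 𝔨_X = 𝔪_X is simple. Comparing dimensions gives 𝔨_Y = 𝔪_Y. The rule z|_X ↦ z|_Y, for z ∈ 𝔪, defines an isomorphism ι: 𝔨_X → 𝔨_Y.

For z ∈ 𝔨_X and u, v ∈ X we have

$$B_Y(\iota z,\,D_{u,v}|_Y)=(zu,v).$$

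Since B_Y is nondegenerate on 𝔨_Y, the isomorphism ι determines θ.

Two choices of ι differ by an automorphism of 𝔰𝔩₂ or 𝔰𝔬₇. This is induced by an element of SL₂ or Spin₇, which acts on X by automorphisms of the system. Hence **V is determined by the pairs (X, 𝔨_X) and (Y, 𝔨_Y).**

Case (c) therefore gives at most one system. It has dimension (8|14) and requires p = 5.

In case (d), let ℓ be the common level. It is one of the three distinct numbers −4/3, −2, −4. If X = S_a, the pair (X, 𝔨_X) is determined by ℓ, because we can choose the orientation so that ℓ = 2(1+a).

- **ℓ = −4/3.** Then dim X = 4 and Y is the exceptional system (0|4). This gives at most one system, of dimension (4|4).
- **ℓ = −2.** Then dim X = 4, Y is in family III with dim U = 3, and 𝔨_Y = 𝔰𝔬₃. This gives at most one system, of dimension (4|6).
- **ℓ = −4.** We show that V is in family III.

For the last case, we check that both pairs have the form (U⊗P, 𝔰𝔩(P)). If dim X = 4, this holds because the even member of family III with dim U = 2 has this level. For Y there are three further possibilities:

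1. Y is the plane in family I.
2. Y is in family II with dim M = 2.
3. Y is in family III with dim U = 4, and 𝔨_Y is an ideal of 𝔰𝔬(U).

The odd members of family III with dim U = 1 and 2 have algebras 𝔰𝔩₂ and 𝔰𝔬₂ ⊕ 𝔰𝔩₂. By the classification in §5.1, they are possibilities 1 and 2. In possibility 3, Y = P⊗P⊗P and all three components have level −4. Permuting the factors preserves B, hence D, and moves 𝔨_Y to 𝔰𝔩(P).

So X = U⊗P and Y = U′⊗P, with 𝔨_X and 𝔨_Y equal to 𝔰𝔩(P). The member (U ⊕ U′)⊗P of family III has the same two pairs. By uniqueness it is isomorphic to V.

Thus there are at most three mixed systems outside families I–III. They have dimensions (4|4), (4|6) and, only for p = 5, (8|14). They were constructed in §3. This completes the proof of Theorem B. ∎

## 6. Proofs of the corollaries

Corollary D follows from Lemma 1 and Theorem B.

For Corollary C, faithfulness gives R_V ≠ 0 and R_W ≠ 0. In particular both dimensions are at least 2, and Theorem A applies.

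If c ≠ 0, rescale so that c = 1. Then V and W are special systems. If Q_V = Q_W = 0 we get case 1. If exactly one of them is nonzero we get case 2. If both are nonzero, then V and W are planes, and by Theorem B both are in family II.

If c = 0, then Q_V = R_V and Q_W = R_W are nonzero, so V and W are planes. A nonzero quadratic subalgebra of 𝔰𝔩₂ is 𝔰𝔩₂ or a line kz. For 𝔰𝔩₂ the curvature is a nonzero multiple of R⁰, which is not alternating. For kz it is proportional to (zu,v)(zw,w′). This is alternating on the odd space P exactly when the binary quadratic form (zu,u) has rank one, that is, when z is nilpotent.

Conversely, each listed case satisfies the conditions of Theorem A. ∎
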